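# Monotone Equilibria of Large Double Auctions with Asymmetric Traders and Interdependent Values

Claude

*Autonomous unpublished manuscript*

## Abstract

Whether strategic traders reach the rational expectations equilibrium (REE) of a large market is a basic question about price formation. For double auctions with interdependent values, known equilibrium constructions require a symmetry assumption or a discretized state space. We remove both restrictions. Consider finitely many groups of traders, each with its own values and signal distribution, whose REE cutoffs are interior and increase at a positive rate. We prove that the $N$-trader auction has an exact equilibrium in nondecreasing pure strategies on every sufficiently fine bid grid. The required market size does not depend on the grid step $\Delta$. The equilibrium price is within $O(N^{-1/2}+\Delta)$ of the REE price, and the dependence on $N$ is optimal. When values are private, or traders are symmetric, the same conclusions hold with continuous bids.

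## 1 Introduction

Market prices allocate goods and reveal what traders know. Rational expectations equilibrium describes both roles for a continuum of price takers, but it does not explain how information enters the price. An explanation requires a game with finitely many traders, and the standard choice is the double auction.

This game has equilibria in which nobody trades, so existence alone says little. We study the *strategic foundation* problem:

> **Find** a Bayes–Nash equilibrium of the $N$-trader auction **such that** its price and allocation approach the REE as $N\to\infty$. (SF)

The main obstacle is that a trader facing nondecreasing strategies may have no nondecreasing best reply [11]. The single-crossing condition behind the usual existence theorem [1] therefore fails. Reny and Perry [11] overcame this for traders who share one value function and one signal distribution. Buyers and sellers usually differ in both, which leads to our first requirement.

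**Desideratum 1 (Asymmetry).** *A solution of (SF) should allow traders to differ in their information and in how the state affects their values.*

**Contribution 1: Existence with asymmetric traders.** We solve (SF) on every sufficiently fine bid grid whenever the REE cutoffs are interior and have positive derivatives (Theorem 1). The state is continuous, and we make no symmetry or genericity assumption.

A grid makes payoffs continuous, but the conclusions should not be an artifact of it.

**Desideratum 2 (Independence of the grid).** *The guarantees should survive when the grid is refined in a market of fixed size.*

**Contribution 2: Uniform bounds.** One threshold $N_0$ works for all sufficiently fine grids. The price error and the surplus lost per trader are $O(N^{-1/2}+\Delta)$ (Corollary 1).

**Contribution 3: Continuous bids.** We remove the grid for asymmetric traders with correlated private values, and for symmetric traders with interdependent values (Theorem 2).

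### 1.1 Related Works

**Private values.** Rustichini, Satterthwaite and Williams [12] bound strategic misreporting under independent values. Our Lemma 4 adapts their comparison between the chance of setting the price and the chance of changing the allocation. Jackson and Swinkels [8] obtain equilibria with trade, possibly mixed, as limits of perturbed games. Fudenberg, Mobius and Szeidl [7] obtain increasing pure equilibria in large markets with symmetric, conditionally independent values.

**Symmetric interdependent values.** Reny and Perry [11] solve (SF) generically, fixing a fine grid and then letting the market grow. Barelli and Govindan [2] use degree theory to shorten the proof and remove two assumptions. Kazumori's working paper [9] announces monotone equilibria in large symmetric markets, with asymptotically normal estimation of the value when bids are continuous. We therefore claim no priority for the bare existence statement in Theorem 2(ii), of which we give a complete proof.

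**Asymmetric interdependent values.** The closest work is by Barelli, Govindan and Wilson [3], who identify *total monotonicity* of the limit equilibrium as the key condition. They obtain exact equilibria on fine bid grids if the state affects valuations symmetrically near the equilibrium, or if the state space is also discretized. Our Assumption 2 is a strict form of their condition, and Theorem 1 needs neither additional hypothesis. Our descriptions of [3] and [9] follow their abstracts.

**Techniques.** We represent strategies by cutoffs as in Athey [1]. We use Browder's continuation theorem [4], which is related to the degree method of [2], and a monotonicity theorem of Efron [6]. Conditioning on being pivotal, and excluding ties through the winner's curse, are classical ideas; see [10]. For the efficiency of large private-value auctions, see [5].

**Table 1:** Existence of equilibria with trade in double auctions.

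| Work | Interdependent | Asymmetric | Pure, monotone | Continuous bids |
|---|---|---|---|---|
| [8] | ✗ | ✓ | not in general | ✓ |
| [7] | ✗ | ✗ | ✓ | ✓ |
| [11], [2] | ✓ | ✗ | ✓ | ✗ |
| [9] | ✓ | ✗ | ✓ | announced |
| [3] | ✓ | restricted | ✓ | ✗ |
| **Ours** | ✓ | ✓ **Theorem 1** | ✓ | private or symmetric, **Theorem 2** |

## 2 Equilibria of Large Markets: Discrete Bids

We first define the auction and its competitive limit.

**Definition 1 (Double auction).** There are $N$ traders, divided into groups $g$ of sizes $n_g$. Each group consists entirely of buyers or entirely of sellers. There are $m$ identical units. Each seller owns one, and an auctioneer supplies any others.

A state $\omega\in[0,1]$ has density $\rho$. Given $\omega$, signals are independent. A trader in group $g$ observes $x\in[0,1]$ with density $f_g(x|\omega)$ and distribution function $F_g(x|\omega)$, and values one unit at $v_g(x,\omega)\ge0$.

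Bids lie in $\{0,\Delta,2\Delta,\dots\}$, or in $[0,\infty)$ if $\Delta=0$. The $m$ highest bidders end up holding the units, with ties broken uniformly at random. For a fixed $k\in[0,1]$, the price is
$$\hat P=kB_{(m)}+(1-k)B_{(m+1)},$$
where $B_{(r)}$ is the $r$-th highest bid. A buyer who ends with a unit pays $\hat P$, and a seller who ends without one receives $\hat P$. Traders are risk neutral.

A *monotone equilibrium* consists of nondecreasing functions $\beta_g$ such that $\beta_g(x)$ is a best reply for almost every $x$.

**Assumption 1 (Regularity).** The density $\rho$ is positive and $C^1$. On $[0,1]^2$, each $f_g$ is positive and $C^2$ with $\partial_x\partial_\omega\log f_g>0$, and each $v_g$ is $C^1$ with $\partial_xv_g>0$ and $\partial_\omega v_g\ge0$.

### 2.1 The Competitive Limit

**Definition 2 (REE).** An REE consists of a price $P(\omega)$ and cutoffs $x_g^*(\omega)$ satisfying
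$$v_g(x_g^*(\omega),\omega)=P(\omega)\ \text{ for all }g,\qquad \sum_gn_g\big(1-F_g(x_g^*(\omega)|\omega)\big)=m.\tag{1}$$

**Assumption 2 (Monotone cutoffs).** For a fixed $\alpha>0$, we have $n_g\ge\alpha N$ and $\alpha N\le m\le(1-\alpha)N$. There is a $C^1$ REE with $\alpha\le x_g^*\le1-\alpha$ and $(x_g^*)'\ge\alpha$.

For symmetric traders, $x^*(\omega)$ is a quantile of $F(\cdot|\omega)$, and the conditions on the REE hold automatically after decreasing $\alpha$. They persist under small asymmetric perturbations. For private values, only interiority is a restriction.

**Notation.** Constants $c,C>0$, including those in $O(\cdot)$, depend only on $\alpha,\rho,f_g,v_g$. We write $n=N-m$ and $\eta=N^{-1/2}+\Delta$.

Differentiating (1) gives
$$P'=\partial_xv_g\,(x_g^*)'+\partial_\omega v_g,\qquad \sum_gn_g\big(f_g\,(x_g^*)'+\partial_\omega F_g\big)=0.\tag{2}$$
Solving this linear system shows that $P'$ and $(x_g^*)'$ lie in $[c,C]$, with a modulus of continuity independent of the group sizes. In particular, $P$ reveals the state.

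Let $\Omega(b)=P^{-1}(b)$, extended by $0$ below $P(0)$ and by $1$ above $P(1)$. Let $\xi_g(b)$ solve $v_g(\xi,\Omega(b))=b$, truncated to $[0,1]$. Thus $\xi_g(b)$ is the signal that bids $b$ in the competitive limit.

### 2.2 Existence and Approximation

**Theorem 1.** *There are $N_0,\Delta_0,C>0$ such that, under Assumptions 1 and 2, the auction has a monotone equilibrium for all $N\ge N_0$, $0<\Delta\le\Delta_0$ and $k\in[0,1]$. Its cutoffs $X_g(b)=\operatorname{Leb}\{x:\beta_g(x)<b\}$ satisfy*
$$X_g(b)\le\xi_g(b)+C\eta\ \text{ for }b<P(1),\qquad X_g(b)\ge\xi_g(b)-C\eta\ \text{ for }b>P(0).\tag{3}$$

**Proof sketch.** We solve the first-order conditions for the cutoffs inside a small box around the REE. We then deform the values to private ones without changing the REE. Throughout the deformation, every solution interior to the box is within $O(\eta)$ of its center. Continuation therefore gives an interior solution for the original values. At this solution, comparisons between neighboring bids involve nearly the same state, so they satisfy single crossing. Chaining these comparisons gives global optimality. The full proof is in Appendix C. ∎

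**Corollary 1.** *In this equilibrium, $\mathbb E[(\hat P-P(\omega))^2\mid\omega]\le C\eta^2$ for every $\omega$. The expected surplus lost per trader, relative to the efficient allocation, is at most $C\eta$.*

**Remark 1.** The price rate is optimal in $N$. At two states $N^{-1/2}$ apart, the laws of the signal vector have bounded Kullback–Leibler divergence, while the REE prices differ by at least $cN^{-1/2}$. By Le Cam's two-point bound, no mechanism has a uniformly better rate.

## 3 Beyond the Grid: Continuous Bids

Since $N_0$ does not depend on $\Delta$, we can refine the grid with $N$ fixed. Distinct bids may then merge into a tie, which changes the allocation discontinuously. We rule this out in two settings.

**Theorem 2.** *Theorem 1 and Corollary 1 also hold for $\Delta=0$ in each of the following cases:*

1. *(i) Private values: no $v_g$ depends on $\omega$.*
2. *(ii) Symmetric traders: there are $n$ buyers and $m$ sellers, with common $f$ and $v$.*

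*In both cases, $B_{(m)}>B_{(m+1)}$ almost surely.*

**Proof sketch.** A trader in a limiting tie can move just above or below it at negligible cost. The expected value of the units at stake must therefore be at least the bid in the lower part of the tie, and at most the bid in the upper part. We show that this value strictly increases across the tie. In case (ii), the identity of the pivotal opponent also carries information, and we bound its effect by a small multiple of the tie's length. The full proof is in Appendix D. ∎

## 4 Conclusion

Large double auctions with asymmetric traders have exact monotone equilibria close to any REE satisfying Assumption 2, uniformly over fine bid grids. For private values and for symmetric traders, the grid can be removed. We do not know whether it can be removed when asymmetry and interdependence occur together.

## References

[1] S. Athey. Single crossing properties and the existence of pure strategy equilibria in games of incomplete information. *Econometrica* 69:861–889, 2001.

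[2] P. Barelli and S. Govindan. Existence of monotone equilibria in large double auctions. *Theoretical Economics* 19:565–582, 2024.

[3] P. Barelli, S. Govindan and R. Wilson. Large auctions. Working paper, Stanford Graduate School of Business.

[4] F. Browder. On continuity of fixed points under deformations of continuous mappings. *Summa Brasiliensis Mathematicae* 4:183–191, 1960.

[5] M. Cripps and J. Swinkels. Efficiency of large double auctions. *Econometrica* 74:47–92, 2006.

[6] B. Efron. Increasing properties of Pólya frequency functions. *Annals of Mathematical Statistics* 36:272–279, 1965.

[7] D. Fudenberg, M. Mobius and A. Szeidl. Existence of equilibrium in large double auctions. *Journal of Economic Theory* 133:550–567, 2007.

[8] M. Jackson and J. Swinkels. Existence of equilibrium in single and double private value auctions. *Econometrica* 73:93–139, 2005.

[9] E. Kazumori. A strategic theory of markets. Working paper CARF-F-143, University of Tokyo.

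[10] W. Pesendorfer and J. Swinkels. The loser's curse and information aggregation in common value auctions. *Econometrica* 65:1247–1281, 1997.

[11] P. Reny and M. Perry. Toward a strategic foundation for rational expectations equilibrium. *Econometrica* 74:1231–1269, 2006.

[12] A. Rustichini, M. Satterthwaite and S. Williams. Convergence to efficiency in a simple market with incomplete information. *Econometrica* 62:1041–1063, 1994.

## A Frequently-Used Notation

Throughout, $N$ is large and $\Delta>0$ is small in terms of the primitives. A trader *wins* by ending with a unit.

**Grid.** Let $v_-$ and $v_+$ be the minimum and maximum of all the $v_g$. The construction uses only that they bound the pivotal values defined below, and that $v_-+c\le P(0)<P(1)\le v_+-c$. Appendix D.3 uses a tighter pair with these properties.

Put $b_j=b_0+j\Delta$, where $b_0$ is the largest grid point at most $v_-$. Let $b_J$ be the smallest grid point at least $v_+$.

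**Profiles.** Fix $0<\varepsilon\le\Delta$. A profile consists of cutoffs
$$0=x_{g,0}<\varepsilon\le x_{g,1}\le\dots\le x_{g,J}\le1-\varepsilon<x_{g,J+1}=1.$$
Signals in the *pool* $[x_{g,j},x_{g,j+1})$ bid $b_j$. The length of this pool is $a_{g,j}$.

**Ranks.** A trader bidding $b_j$ receives rank $j+U$, with $U$ an independent uniform variable on $(0,1)$. For $t=j+\theta\in(0,J+1)$ with $0\le\theta<1$, the probabilities of ranking below and above $t$ are
$$q_g(t|\omega)=(1-\theta)F_g(x_{g,j}|\omega)+\theta F_g(x_{g,j+1}|\omega),\qquad p_g=1-q_g.$$
The *cutoffs at $t$* are the numbers $x_{g,j},x_{g,j+1}$ over all $g$. A profile is *admissible* if, at each $t$, these are either all at most $1-\alpha/2$ or all at least $\alpha/2$.

**Clearing state.** Put $\mu_t(\omega)=\sum_gn_gp_g(t|\omega)$. Let $\hat\omega(t)$ minimize $|\mu_t(\omega)-m|$ over $[0,1]$, and write $\hat\omega_j=\hat\omega(j)$.

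**Likelihoods.** A *count likelihood* $Q(\omega)$ at $t$ is the probability that exactly $r\in\{m-1,m\}$ of $N-1$ or $N-2$ specified traders rank above $t$.

For a trader in group $g$, let $T$ be the $m$-th highest opposing rank. Its density $h_g(t|\omega)$ is a sum over opponents of terms $L=(\partial_tq_{g'})Q$. Here $g'$ is that opponent's group, and $Q$ counts $m-1$ of the other $N-2$ opponents. We call each nonzero term a *pivotal likelihood*.

For a nonzero function $L\ge0$, and a trader whose group is understood, define
$$V_L(x)=\frac{\int v_g(x,\omega)\rho(\omega)f_g(x|\omega)L(\omega)\,d\omega}{\int\rho(\omega)f_g(x|\omega)L(\omega)\,d\omega}.$$
For pivotal $L$, this is a *pivotal value*. The value for a sum of likelihoods is a weighted average of their values.

**Adjacent bids.** Put $\kappa_j(t)=(1-|t-j|)^+$. With the same draw $U$, the probability that $b_j$ wins and $b_{j-1}$ loses is
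$$H_{g,j}(\omega)=\int\kappa_j(t)h_g(t|\omega)\,dt.$$
When it is nonzero, write $V_{g,j}=V_{H_{g,j}}$.

The weights $\kappa_j$ increase with $j$ in the likelihood-ratio order. Coupling the corresponding distributions of $T$ gives:

**(O)** If $V_{L'}(x)\ge V_L(x)-e$ for all relevant pivotal likelihoods $L,L'$ at ranks $t\le t'$, then $V_{g,l}(x)\ge V_{g,j}(x)-e$ for $j<l$.

**Reflection.** Replace $(x,\omega,v,b,k,m)$ by $(1-x,1-\omega,-v,-b,1-k,n)$, and exchange buyers with sellers and winning with losing. This preserves payoff differences, as (6) below shows. We use it to obtain the mirror image of an estimate.

## B Preliminary Lemmas

Write $\ell_g(z)=\partial_\omega\log f_g(z|\omega)$. Define $\ell_g^-$ and $\ell_g^+$ in the same way from $F_g$ and $1-F_g$.

**Lemma 1 (Scores).**

*(a) On $[0,1]$, the functions $\ell_g,\ell_g^-,\ell_g^+$ increase in $z$ with slopes in $[c,C]$. Moreover, $\ell_g^-(0)=\ell_g(0)$ and $\ell_g^+(0)=\ell_g^-(1)=0$.*

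*(b) The scores $\partial_\omega\log q_g$ and $\partial_\omega\log p_g$ are nondecreasing in $t$. They lie between the values of $\ell_g^-$ and $\ell_g^+$, respectively, at the two cutoffs of $g$ at $t$. For admissible profiles, $\lambda_g:=\partial_\omega\log(p_g/q_g)\in[c,C]$.*

*(c) Every $V_L(x)$ increases in $x$ with slope in $[c,C]$.*

**Proof.** (a) The claim for $\ell_g$ is Assumption 1. We have $\ell_g^-(z)=\mathbb E[\ell_g(X)\mid X\le z,\omega]$, with derivative $(f_g/F_g)(\ell_g-\ell_g^-)$. Both $F_g$ and $\ell_g-\ell_g^-$ lie in $[cz,Cz]$. The argument for $\ell_g^+$ is the same. The endpoint values follow from $\mathbb E[\ell_g(X)\mid\omega]=0$.

(b) Within a pool, each score is a weighted average of its endpoint values, and the weight on the upper endpoint increases with $t$. Hence
$$\lambda_g\ge cx_{g,j}+c(1-x_{g,j+1})\ge c\alpha/2.$$

(c) Under the posterior, $V_L'=\mathbb E\,\partial_xv_g+\operatorname{Cov}(v_g,\partial_x\log f_g)$. Both arguments of the covariance are bounded and nondecreasing in $\omega$, so it lies in $[0,C]$. ∎

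**Lemma 2 (Conditional counts).** *Let $Z_g$ be independent binomials with success probabilities in $(0,1)$ and at most $N$ trials in total. Put $Z=\sum_gZ_g$ and $e_g(r)=\mathbb E[Z_g\mid Z=r]$.*

*(a) We have $0\le e_g(r)-e_g(r-1)\le1$.*

*(b) Suppose there are two groups and $r$ is not an extreme value of $Z$. Moving one trial between the groups changes $e_1(r)$ by at most $1$. Also, $e_1(r)$ is an $N$-Lipschitz function of the log odds ratio of the groups.*

**Proof.** (a) This is a case of [6]. The law of $Z-Z_g$ is log-concave, so the conditional law of $Z_g$ increases with $r$ in the likelihood-ratio order. Thus every $e_g$ is nondecreasing, and their sum is $r$.

(b) Remove one trial, and let $e_0$ be the resulting conditional mean for group 1. Conditioning on that trial shows that $e_1(r)\in[e_0(r-1),e_0(r-1)+1]$, whichever group receives it.

The derivative of $e_1(r)$ in the log odds ratio is $\operatorname{Var}(Z_1\mid Z=r)$. Conditioning on the outcome of one trial changes the conditional mean of $Z_1$ by at most $1$. Each trial therefore has conditional covariance at most $1$ with $Z_1$, and the variance is at most $N$. ∎

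**Lemma 3 (Concentration of the state).** *Fix an admissible profile.*

*(a) For all $t$ and $\omega$,*
$$(\hat\omega(t)-\omega)(m-\mu_t(\omega))\ge cN(\hat\omega(t)-\omega)^2.$$
*The function $\hat\omega$ is nondecreasing, and $|\hat\omega(t')-\hat\omega(t)|\le C\|\mu_{t'}-\mu_t\|_\infty/N$.*

*(b) For a count or pivotal likelihood $L$ at $t$, the posterior $\pi\propto\rho f_g(x|\cdot)L$ satisfies*
$$(\log\pi)'=\Lambda\,(m-\mu_t)+O(\sqrt N),\qquad c\le\Lambda(\omega)\le C.\tag{4}$$

*(c) Every positive $C^1$ density satisfying (4) has $\mathbb E(\omega-\hat\omega(t))^2\le C/N$. In particular, $V_L(x)=v_g(x,\hat\omega(t))+O(N^{-1/2})$.*

**Proof.** (a) By admissibility, either all $p_g\ge c$ or all $q_g\ge c$. Hence
$$\mu_t'=\sum_gn_g\lambda_gp_gq_g\ge c\min(\mu_t,N-\mu_t).$$
If $\omega<\hat\omega$, then $\mu_t(\hat\omega)\le m$. Either $m-\mu_t(\omega)\ge\alpha N/2$, or $\mu_t'\ge cN$ throughout $[\omega,\hat\omega]$. Both cases give the inequality, and $\omega>\hat\omega$ is symmetric.

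Monotonicity holds because $\mu_t$ decreases with $t$. If $\hat\omega(t)<\hat\omega(t')$, apply the inequality for $t'$ at $\omega=\hat\omega(t)$, where $\mu_t\ge m$. This gives the last claim.

(b) Let $n_g'$ be the group sizes in $Q$. Since $p_g\,\partial_\omega\log p_g+q_g\,\partial_\omega\log q_g=0$,
$$
\begin{aligned}
(\log Q)'&=\sum_g\big[e_g(r)\,\partial_\omega\log p_g+(n_g'-e_g(r))\,\partial_\omega\log q_g\big]\\
&=\sum_g\lambda_g\big(e_g(r)-n_g'p_g\big).
\end{aligned}\tag{5}
$$
Interpolate $e_g$ linearly. By Lemma 2(a) and $\operatorname{Var}Z\le N$,
$$n_g'p_g=\mathbb E\,e_g(Z)=e_g(\mathbb EZ)+O(\sqrt N).$$
Also $e_g(r)-e_g(\mathbb EZ)=\theta_g(r-\mathbb EZ)$, with $\theta_g\ge0$ and $\sum_g\theta_g=1$. Finally, $r-\mathbb EZ=m-\mu_t+O(1)$. The other factors of $\pi$ have bounded logarithmic derivatives.

(c) Integration by parts gives $\int_0^1(\hat\omega-\omega)\pi'\,d\omega\le1$. With $M^2=\mathbb E(\omega-\hat\omega)^2$, part (a) and (4) yield $cNM^2-C\sqrt NM\le1$. ∎

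Let $D_{g,j}(x)$ be the gain from bidding $b_j$ instead of $b_{j-1}$, multiplied by the marginal density of $x$. Put $k_g=k$ for buyers and $k_g=k-1$ for sellers. Let $\Pi_{g,j}(\omega)$ be the probability that the number of opponents bidding at least $b_j$ is exactly $m-1$ for a buyer, or exactly $m$ for a seller.

**Lemma 4 (Price impact).** *We have*
$$D_{g,j}(x)=\int\rho f_g(x|\omega)\left[\int\kappa_j(t)\big(v_g(x,\omega)-b_{\lfloor t\rfloor}\big)h_g(t|\omega)\,dt-k_g\Delta\,\Pi_{g,j}(\omega)\right]d\omega.$$
*For $1\le j\le J$, provided the pool in the denominator is nonempty,*
$$\Pi_{g,j}\le CH_{g,j}\Big(1+\frac{R_{g,j}}{Na_{g,j-1}}\Big)\ \text{ for buyers},\qquad \Pi_{g,j}\le CH_{g,j}\Big(1+\frac{R'_{g,j}}{Na_{g,j}}\Big)\ \text{ for sellers},$$
*where*
$$R_{g,j}=(1-x_{g,j})\max_{g'}\frac{x_{g',j}}{1-x_{g',j}},\qquad R'_{g,j}=x_{g,j}\max_{g'}\frac{1-x_{g',j}}{x_{g',j}}.$$

**Proof.** Let $Y_r$ be the $r$-th highest opposing bid. The payoffs from bidding $b$ are
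$$
\begin{aligned}
\text{buyer:}\quad&(v_g-Y_m)\mathbf 1_{\rm win}-k\big(\min(b,Y_{m-1})-Y_m\big)^+,\\
\text{seller:}\quad&Y_m+(v_g-Y_m)\mathbf 1_{\rm win}-(1-k)\big(Y_m-\max(b,Y_{m+1})\big)^+.
\end{aligned}\tag{6}
$$
Taking differences gives the formula for $D_{g,j}$.

Consider a buyer and fix $\omega$. The event defining $\Pi_{g,j}$ is that exactly $n$ opponents bid below $b_j$. Split it into $E_0$, where none of them bids $b_{j-1}$, and $E_1$, where at least one does. On $E_1$, the variable $\kappa_j(T)$ is a maximum of independent uniforms. Thus $H_{g,j}\ge\Pr(E_1)/2$.

For opponent $i$, let $p_i$ be the probability of bidding at least $b_j$. Let $u_i$ be the probability of bidding $b_{j-1}$, and put $y_i=(1-p_i-u_i)/p_i$. Writing $\sigma_r$ for the elementary symmetric polynomials,
$$\Pr(E_0)=\Big(\prod_ip_i\Big)\sigma_n(y),\qquad \Pr(E_1)\ge\Big(\prod_ip_i\Big)\sum_{i\in g}\frac{u_i}{p_i}\sigma_{n-1}(y_{-i}).$$
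Expanding in $y_i$ and $y_l$ shows that $y_l\sigma_{n-1}(y_{-l})\le y_{\max}\sigma_{n-1}(y_{-i})$. Summing over $l$ gives
$$n\sigma_n(y)\le Ny_{\max}\sigma_{n-1}(y_{-i}).$$
Each of the $n_g-1$ opponents in $g$ has $u_i\ge ca_{g,j-1}$ and $p_iy_{\max}\le CR_{g,j}$. Therefore $\Pr(E_0)\le C\Pr(E_1)R_{g,j}/(Na_{g,j-1})$. Reflection gives the bound for sellers. ∎

## C Proof of Theorem 1 and Corollary 1

### C.1 Step 1: A Family of Auxiliary Problems

Let $j_0$ be the last index with $b_j\le P(0)$, and $j_1$ the first with $b_j\ge P(1)$. Put $\omega_j=\Omega(b_j)$, and call $j_0,\dots,j_1$ the *middle indices*. For these, $b_j=P(\omega_j)+O(\Delta)$.

Fix a small $\delta\in(0,\alpha/2)$, to be chosen in Step 2. The constants $c,C$ do not depend on $\delta$, while $N_0$ and $\Delta_0$ may. Let $\mathcal K$ be the set of profiles satisfying the *box constraints*
$$|x_{g,j}-x_g^*(\omega_j)|\le\delta\qquad(j_0\le j\le j_1).$$
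This set is nonempty, compact and convex, and all its profiles are admissible.

Define $\bar v_g$ by $\bar v_g(x_g^*(\omega))=P(\omega)$, and extend it linearly to a $C^1$ function on $[0,1]$. For $\tau\in[0,1]$, put
$$v_g^\tau(x,\omega)=(1-\tau)v_g(x,\omega)+\tau\bar v_g(x).$$
These values satisfy (1), (2) and the derivative bounds of Assumption 1, uniformly in $\tau$.

Define $D^\tau_{g,j}$ by the formula in Lemma 4, with $v_g^\tau$ in place of $v_g$ and $(1-\tau)k_g$ in place of $k_g$. A profile $x\in\mathcal K$ is a *$\tau$-solution* if
$$\sum_g\sum_{j=1}^JD^\tau_{g,j}(x_{g,j})\,(x'_{g,j}-x_{g,j})\ge0\qquad\text{for all }x'\in\mathcal K,\tag{7}$$
where $D^\tau$ is computed against $x$. It is *interior* if no box constraint binds.

At an interior solution, a cutoff $x_{g,j}>\max(\varepsilon,x_{g,j-1})$ can be lowered, so $D^\tau_{g,j}(x_{g,j})\le0$. By Lemma 4,
$$V_{g,j}(x_{g,j})\le b_j+C\Delta\Big(1+\frac{R_{g,j}}{Na_{g,j-1}}\Big).\tag{8}$$
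The last term is absent for sellers. Similarly, if $x_{g,j}<\min(1-\varepsilon,x_{g,j+1})$, then
$$V_{g,j}(x_{g,j})\ge b_{j-1}-C\Delta\Big(1+\frac{R'_{g,j}}{Na_{g,j}}\Big),\tag{9}$$
and the last term is absent for buyers. In Steps 1–3, all values $V$ are computed from $v_g^\tau$.

### C.2 Step 2: Interior Solutions Are Close to the REE

**Lemma 5 (A priori estimate).** *If $\delta$ is small enough, every interior $\tau$-solution satisfies*
$$\hat\omega(t)=\omega_{\lfloor t\rfloor}+O(\eta)\ \text{ for all }t,\qquad x_{g,j}=x_g^*(\omega_j)+O(\eta)\ \text{ for middle }j.$$

**Proof.** *Finding a large pool.* We first show two statements.

**(U)** If $j\le j_1$ and $x_{g,j}>2\eta$, there is $i\le j$ with $x_{g,i}\ge x_{g,j}-\eta$ and $V_{g,i}(x_{g,j})\le b_i+C\eta$.

**(D)** If $j\ge j_0$ and $x_{g,j}<1-2\eta$, there is $l\ge j$ with $x_{g,l}\le x_{g,j}+\eta$ and $V_{g,l}(x_{g,j})\ge b_l-C\eta$.

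For (U), consider the indices $i\le j$ with $x_{g,i}\ge x_{g,j}-\eta$. There are at most $C/\Delta$ of them, and the lengths $a_{g,i-1}$ sum to at least $\eta$. One therefore has $a_{g,i-1}\ge c\eta\Delta$.

All cutoffs with index $i$ are at most $1-\alpha/2$, so $R_{g,i}\le C$. The error in (8) is then at most $C\Delta+C/(N\eta)\le C\eta$. Lemma 1(c) completes (U), and (D) is its reflection.

*The tails.* Since $V_{g,i}(x)\ge v_g^\tau(x,0)$, statement (U) gives
$$x_{g,j}\le2\eta\quad\text{or}\quad v_g^\tau(x_{g,j},0)\le b_j+C\eta\qquad(j\le j_0).\tag{10}$$
In particular, $x_{g,j_0}\le x_g^*(0)+C\eta$, so $\mu_{j_0}(0)\ge m-CN\eta$. Lemma 3(a) and reflection give
$$\hat\omega_{j_0}\le C\eta,\qquad \hat\omega_{j_1}\ge1-C\eta.\tag{11}$$

*Middle pools are small.* Suppose $j_0\le j<j_1$ and $a_{g,j}\ge\eta$. By (8) and (9),
$$V_{g,j+1}(x_{g,j+1})\le V_{g,j}(x_{g,j})+C\Delta.$$
By Lemma 1(c), Lemma 3 and (O), the left side is at least $V_{g,j}(x_{g,j})+ca_{g,j}-C\eta$. Thus $a_{g,j}\le C\eta$.

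It follows that $\hat\omega_{j+1}-\hat\omega_j\le C\eta$. Together with (11), this gives $V_{g,j}(x)=v_g^\tau(x,\hat\omega_j)+O(\eta)$ at every middle index where $V_{g,j}$ is defined.

*Windows.* Put $d_j=\omega_j-\hat\omega_j$. A *window* is an interval $[i,l]$ of middle indices. Its *advance* is $A=\hat\omega_l-\hat\omega_i$, and its *slope* is $(\omega_l-\omega_i)/A$ when $A>0$.

If $x_{g,l}-x_{g,i}>2\eta$, apply (D) at $i$ and (U) at $l$. This gives $i\le i'<l'\le l$ with
$$v_g^\tau(x_{g,i},\hat\omega_{i'})\ge b_{i'}-C\eta,\qquad v_g^\tau(x_{g,l},\hat\omega_{l'})\le b_{l'}+C\eta.\tag{12}$$

For a large constant $K$, call a window *displaced* if $d_j\ge K\eta$ throughout it, or $d_j\le-K\eta$ throughout it.

**Claim.** There is $c_1\in(0,1)$ such that every displaced window with $K\eta\le A\le\delta$ contains a window $[i',l']$, of advance $A'$, with
$$\omega_{l'}-\omega_{i'}\ge A'+c_1A.\tag{13}$$

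We first show that some group barely moves. Suppose $d_j\ge K\eta$ on the window. Since $\hat\omega_i<1$, we have $\mu_i(\hat\omega_i)\ge m$. By (1), some group $g_0$ has $x_{g_0,i}\le x^*_{g_0}(\hat\omega_i)$. If its cutoff moved by more than $2\eta$, then (12) would give
$$b_{i'}-C\eta\le v_{g_0}^\tau\big(x^*_{g_0}(\hat\omega_{i'}),\hat\omega_{i'}\big)=P(\hat\omega_{i'})\le b_{i'}+\Delta-cK\eta.$$
This is impossible for large $K$. If $d_j\le-K\eta$, use a group with $x_{g_0,l}\ge x^*_{g_0}(\hat\omega_l)$ and the second inequality of (12). In both cases, $x_{g_0,l}-x_{g_0,i}\le2\eta$.

Another group must compensate. The box constraints and Lemma 3(a) give $|d_j|\le C\delta$. All arguments below are therefore within $C\delta$ of $(x_g^*(\hat\omega_i),\hat\omega_i)$. Evaluate derivatives at that point, and write $o(1)$ for errors that vanish uniformly as $\delta\to0$.

Since $\mu_l(\hat\omega_l)\le m\le\mu_i(\hat\omega_i)$, identity (2) gives
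$$0\le\sum_gn_g\Big[(f_g+o(1))(x_{g,l}-x_{g,i})-\big(f_g\,(x_g^*)'+o(1)\big)A\Big].$$
The term of $g_0$ is at most $-cNA$. For small $\delta$, some group $g$ therefore satisfies
$$x_{g,l}-x_{g,i}\ge\big((x_g^*)'+c\big)A>2\eta.$$
Apply (12) to this group. Using $A'\le A$ and (2),
$$
\begin{aligned}
b_{l'}-b_{i'}+C\eta&\ge(\partial_xv_g^\tau+o(1))\big((x_g^*)'+c\big)A+(\partial_\omega v_g^\tau+o(1))A'\\
&\ge P'A'+cA.
\end{aligned}
$$
Also $b_{l'}-b_{i'}=(P'+o(1))(\omega_{l'}-\omega_{i'})+O(\Delta)$. Fixing $\delta$ small and $K$ large proves the claim.

*Iterating the claim.* Suppose a window in the claim has slope $\theta\le1$. Removing $[i',l']$ leaves the windows $[i,i']$ and $[l',l]$. Let their advances be $A_1,A_2$, and let $\omega_j$ increase by $I_1,I_2$ across them. By (13),
$$(\theta A_1-I_1)+(\theta A_2-I_2)\ge c_1A.$$
One of them therefore has advance at least $c_1A/2$ and slope at most $\theta-c_1/2$. It is still displaced.

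Slopes are nonnegative, so this step cannot be performed $r=\lceil2/c_1\rceil+1$ times. Choose a constant $K'\ge K(2/c_1)^r$, and take $\eta$ small enough that $3K'\eta\le\delta$. Every displaced window with advance in $[K'\eta,3K'\eta]$ then has slope greater than $1$.

Take $K'$ also large enough that $\hat\omega_j$ and $d_j$ change by at most $K'\eta$ per step. Every window of advance at least $K'\eta$ can be cut into windows with advances in $[K'\eta,3K'\eta]$. Consequently,
$$d_l>d_i\quad\text{for every displaced window of advance at least }K'\eta.\tag{14}$$

*Conclusion.* By (11), we may assume $|d_{j_0}|,|d_{j_1}|<K\eta$. If $d_j>(K+2K')\eta$, extend a displaced window forward from $j$ as far as possible. Across it, $d$ falls by at least $K'\eta$. Its advance is therefore at least $K'\eta$, contradicting (14). If $d_j<-(K+2K')\eta$, extend backward to obtain the same contradiction. Together with (11), this proves the first assertion.

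For middle $j$, statement (U) now gives $i\le j$ with $v_g^\tau(x_{g,j},\omega_i)\le P(\omega_i)+C\eta$. Hence
$$x_{g,j}\le x_g^*(\omega_i)+C\eta\le x_g^*(\omega_j)+C\eta.$$
Statement (D) gives the reverse bound. ∎

### C.3 Step 3: Continuation

Browder's theorem [4] states the following. If $\mathcal K\subset\mathbb R^d$ is nonempty, compact and convex, and $\Phi:[0,1]\times\mathcal K\to\mathcal K$ is continuous, then $\{(\tau,x):\Phi(\tau,x)=x\}$ has a connected subset meeting both $\tau=0$ and $\tau=1$.

Let $\Phi(\tau,x)$ be the Euclidean projection onto $\mathcal K$ of the vector with entries $x_{g,j}-D^\tau_{g,j}(x_{g,j})$. This map is continuous, and its fixed points are exactly the solutions of (7).

At $\tau=1$, every solution is within $C\Delta$ of the center of the box. To see this, suppose $x_{g,j}>x_g^*(\omega_j)+C\Delta$ for a middle $j$, with $C$ large. Let $i$ be the first index with $x_{g,i}=x_{g,j}$. This cutoff can be lowered. But $\bar v_g(x_{g,i})>b_j\ge b_i$, so $D^1_{g,i}(x_{g,i})>0$, contradicting (7). The lower bound is the reflection.

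For small $\eta$, Lemma 5 shows that the largest box deviation of any solution is either at most $\delta/2$ or equal to $\delta$. It is therefore at most $\delta/2$ throughout the connected set. We obtain an interior $0$-solution, which we now fix.

### C.4 Step 4: Global Optimality

Call $[i,l]\subset[1,J]$ a *run* for $g$ if $x_{g,i}=\dots=x_{g,l}$, allowing $i=l$. Put $D=\sum_{j=i}^lD_{g,j}$. We claim that, for $x<x'$,
$$D(x')\le0\ \Rightarrow\ D(x)\le0,\qquad D(x)\ge0\ \Rightarrow\ D(x')\ge0.\tag{15}$$

By Lemma 5 and $(x_g^*)'\ge\alpha$, the numbers $\omega_j$ vary by $O(\eta)$ on a run. Hence $\hat\omega(t)$ is within $C\eta$ of a single state $\omega^\circ$ for $t\in(i-1,l+1)$. By Lemma 3, each posterior occurring in $D$ has $\mathbb E|\omega-\omega^\circ|\le C\eta$.

Put
$$H(x)=\int\rho f_g\sum_{j=i}^lH_{g,j}\,d\omega,\qquad \Pi(x)=|k_g|\Delta\int\rho f_g\sum_{j=i}^l\Pi_{g,j}\,d\omega.$$
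Differentiate the formula in Lemma 4. Since $\partial_x\log f_g$ is Lipschitz in $\omega$,
$$D'(x)\ge\partial_x\log f_g(x|\omega^\circ)\,D(x)+cH(x)-C\eta\big(H(x)+\Pi(x)\big).$$
At a zero of $D$, the same formula gives $\Pi\le CH$. If $H>0$, then $D'>0$ at every zero, which proves (15). Otherwise $H\equiv0$, and $D$ is identically zero or has a constant strict sign. Again (15) holds.

Now take $x\in(\varepsilon,1-\varepsilon)$ in the interior of pool $j$, and let $j<l\le J$. Split $\{j+1,\dots,l\}$ into maximal runs within that set. The cutoffs in each run exceed $x$ and can be lowered together. By (7), the run's payoff gain is nonpositive at its common cutoff. By (15), it is nonpositive at $x$. Summing shows that $b_l$ is no better than $b_j$. Lower bids follow by reflection, and pool endpoints follow by continuity.

For $j\le0$, the buyers' price term vanishes and all pivotal values are at least $b_0$, so $D_{g,j}\ge0$. Similarly, $D_{g,j}\le0$ for $j>J$. Thus every signal in $(\varepsilon,1-\varepsilon)$ plays a best reply over the entire grid.

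Let $\varepsilon\to0$ along a subsequence on which the cutoffs converge. Payoffs are continuous in the cutoffs, so the limit is a monotone equilibrium. Lemma 5, together with (10) and its reflection, gives (3). This proves Theorem 1. ∎

### C.5 Proof of Corollary 1

Fix $\omega$ and $C\eta\le u\le c$. By (1) and (3), the expected number of bids at least $P(\omega)+u$ is at most $m-cNu$. The expected number at least $P(\omega)-u$ is at least $m+cNu$. Hoeffding's inequality gives
$$\Pr\big(|\hat P-P(\omega)|>u\mid\omega\big)\le2e^{-cNu^2}.$$
Equilibrium bids are bounded, so integration proves the price estimate.

Suppose $\hat P\in(P(0),P(1))$, and put $u=\eta+|\hat P-P(\omega)|$. By (3), winners have values at least $P(\omega)-Cu$, and losers have values at most $P(\omega)+Cu$. The surplus lost per trader is then at most $Cu$.

By Chebyshev's inequality, the complementary event has conditional probability at most $\min\{1,C\eta^2/\min(\omega,1-\omega)^2\}$. This integrates over $\omega$ to $O(\eta)$. ∎

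## D Proof of Theorem 2

### D.1 Passing to the Limit

Fix a large $N$. Let $\Delta\to0$, using the interior $0$-solutions with $\varepsilon=\Delta$. By Helly's selection theorem, their strategies converge pointwise along a subsequence to nondecreasing functions $\beta_g$. These satisfy (3) with $\eta=N^{-1/2}$. In this appendix, $o(1)$ refers to $\Delta\to0$.

It suffices to prove two properties of the limit:

- **(T1)** $B_{(m)}>B_{(m+1)}$ almost surely.
- **(T2)** At every bid $b$ with $\Pr(Y_m=b)>0$, the payoff is at most the larger of its feasible one-sided limits.

Indeed, by (6), payoffs at grid bids tending to $b$ converge whenever $\Pr(Y_m=b)=0$. By (T1), this holds at $\beta_g(x)$ for almost every $x$. That bid is therefore at least as good as every bid outside a countable set, and (T2) covers the rest. Appendix C.5 then applies unchanged.

Suppose $b$ is an atom of some limiting bid distribution. Put
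$$x_g^-=\operatorname{Leb}\{\beta_g<b\},\qquad x_g^+=\operatorname{Leb}\{\beta_g\le b\}.$$
We say that $g$ *pools* if $x_g^-<x_g^+$. Extend cutoffs by $0$ for negative indices and by $1$ above $J$. By approaching $b$ slowly from both sides, choose indices $i<l$, depending on $\Delta$, such that
$$b_i,b_l\to b,\qquad x_{g,i},x_{g,i+1}\to x_g^-,\qquad x_{g,l},x_{g,l+1}\to x_g^+.$$
We use the deviation $b_i$ only when $b>0$.

A signal $y\in(x_g^-,x_g^+)$ eventually has bid index $j(y)\in(i,l)$. Define
$$H_y^-=\sum_{i<j\le j(y)}H_{g,j},\qquad H_y^+=\sum_{j(y)<j\le l}H_{g,j}.$$
The total price impact between $b_i$ and $b_l$ is $o(1)$. Optimality therefore gives
$$\int\rho f_g(y|\omega)(v_g(y,\omega)-b)H_y^-\,d\omega\ge-o(1),\qquad \int\rho f_g(y|\omega)(v_g(y,\omega)-b)H_y^+\,d\omega\le o(1).\tag{16}$$

We will need lower bounds on $H_y^\pm$. Consider the following event:

- One opponent from $g$ has a signal in $(x_g^-,y)$ and a smaller tie-breaking draw than the trader.
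- Another $n-1$ opponents have signals below their groups' $x^-$.
- The remaining $m-1$ opponents have signals above their groups' $x^-$.

For small $\Delta$, the trader then wins at $b_{j(y)}$ and loses at $b_i$. If this event has positive probability, $H_y^-$ stays bounded away from zero, and (16) gives
$$V_{H_y^-}(y)\ge b-o(1).\tag{17}$$
If the reflected event has positive probability, then likewise
$$V_{H_y^+}(y)\le b+o(1).\tag{18}$$

### D.2 Private Values

The payoff at $b$ is at most its right limit if $v_g(x)\ge b$, and at most its left limit otherwise. This proves (T2).

Suppose $B_{(m)}=B_{(m+1)}=b$ with positive probability. By (3), either all $x_g^+<1$ or all $x_g^->0$. By reflection, assume the former.

At least $n+1$ traders belong to groups with $x_g^+>0$. The event needed for (18) is therefore possible for every pooling group. Hence $v_g(y)\le b$ throughout $(x_g^-,x_g^+)$, and strict monotonicity gives $v_g(y)<b$ there. In particular $b>0$, and (16) forces $\int\rho f_gH_y^-\to0$ for every such $y$.

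On the event of a limiting tie at the margin, however, some pooling trader wins for all small $\Delta$ and would lose at $b_i$. By dominated convergence, the expected number of such traders tends to zero. This contradiction proves (T1). ∎

### D.3 Symmetric Traders

Write $\varphi_j$ and $\psi_j$ for the buyers' and sellers' cutoffs, and drop group indices from $f,v,\ell,\xi$.

**Lemma 6 (Tilting).** *Let $\pi_0,\pi_1$ be positive $C^1$ densities with $-\Gamma_1\le(\log(\pi_1/\pi_0))'\le\Gamma_2$, where $\Gamma_1,\Gamma_2\ge0$. Suppose every density $\pi_\theta\propto\pi_0^{1-\theta}\pi_1^\theta$, $0\le\theta\le1$, has variance at most $\nu$. Then*
$$-C\Gamma_1\nu\le\mathbb E_{\pi_1}v(x,\omega)-\mathbb E_{\pi_0}v(x,\omega)\le C\Gamma_2\nu.$$

**Proof.** The derivative of $\mathbb E_{\pi_\theta}v$ is $\operatorname{Cov}(v,\log(\pi_1/\pi_0))$. Since nondecreasing functions have nonnegative covariance, it lies between $-\Gamma_1\operatorname{Cov}(v,\omega)$ and $\Gamma_2\operatorname{Cov}(v,\omega)$. Finally, $0\le\operatorname{Cov}(v,\omega)\le C\nu$. ∎

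#### Step 1: The Ends of the Signal Space

Let $L$ be pivotal, with all cutoffs at its rank at most $z$. Lemma 1 and (5) give
$$n\ell(0)\le(\log L)'\le n\ell(0)+CNz.$$
Since $\ell(0)\le-c$, there is $c_0>0$ such that the posterior has logarithmic derivative at most $-cN$ whenever $z\le c_0$. For any density with this property, integration by parts gives $\mathbb E\omega\le C/N$ and $\mathbb E\omega^2\le C/N^2$.

Define $v_-=V_{f(0|\cdot)^n}(0)$ and $v_+=V_{f(1|\cdot)^m}(1)$. Lemmas 1(c) and 6 give
$$V_L(x)\ge v_-+cx\ \text{ always},\qquad V_L(x)\le v_-+Cx+Cz/N\ \text{ if }z\le c_0,\tag{19}$$
together with the reflected bounds. Also $v_-=v(0,0)+O(1/N)$ and $v_+=v(1,1)+O(1/N)$. This pair has the properties required in Appendix A, and we construct the grid solutions with it.

#### Step 2: Bounds on the Strategies

We first extend the cutoff estimate to every $1\le j\le J$:
$$\varphi_j,\psi_j=\xi(b_j)+O(\eta).\tag{20}$$
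By Lemma 5, (10) and reflection, only the lower bound for $j<j_0$ is missing. We may assume that $\xi(b_j)$ exceeds a large multiple of $\eta$.

For buyers, the proof of (D) applies at $j$, because (9) has no price term. If it produces $l\le j_0$, then $v(\varphi_j,0)\ge b_j-C\eta$. If it produces $l>j_0$, then $\varphi_j\ge\varphi_{j_0}-\eta$. Either case proves the bound.

For sellers, the indices examined in (D) now satisfy $\psi_l\le2\xi(b_j)\le4\varphi_l$. Thus $R'\le4$, and the same argument applies.

Next we show that
$$\max(\varphi_j,\psi_j)\le Cj\Delta\qquad(1\le j\le J+1).\tag{21}$$
The case $j=J+1$ holds because $J\Delta\ge c$. If $\psi_j>\varepsilon$, apply (8) at the first index with the same seller cutoff. With (19), this gives $c\psi_j\le b_j-v_-\le j\Delta$. If $\psi_j=\varepsilon$, the bound on $\psi_j$ is immediate.

It remains to treat $\varphi_j>2\psi_j$. Among indices $i\le j$ with $\varphi_i\ge\varphi_j/2$, one has $\varphi_i-\varphi_{i-1}\ge\varphi_j/(2j)$. There $R=\varphi_i\le\varphi_j$, so (8) and (19) give
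$$c\varphi_j/2\le j\Delta+C\Delta(1+2j/N).$$
This proves (21).

Finally, let a buyer signal $x\le c_0/2$ bid $b_j$, with $j\ge1$. By (9) and (19)–(21),
$$(j-2)\Delta\le b_{j-1}-v_-\le Cx+C(j+1)\Delta/N.$$
For large $N$, this gives $j\Delta\le C(x+\Delta)$, which is trivial for $x>c_0/2$. In the limit,
$$v_-+cx\le\beta_B(x)\le v_-+Cx,\qquad \beta_S(x)\ge v_-+cx.\tag{22}$$
The reflected bounds also hold.

#### Step 3: Comparing Nearby Pivotal Values

**Lemma 7.** *Let $L,L'$ be pivotal likelihoods at $t\le t'$. Suppose all cutoffs at these ranks lie in an interval of length $w=O(N^{-1/2})$, and those of each group lie in an interval of length $s\le w$. Then*
$$-C\big(s/\sqrt N+w/N\big)\le V_{L'}(x)-V_L(x)\le C\big(s+w/N\big).$$
*Let $\Xi$ be the largest absolute change, over $\omega$, in $\log\frac{p_Bq_S}{q_Bp_S}$ between $t$ and $t'$. If $L,L'$ have the same pivotal group and the same group sizes, then $w/N$ on the left can be replaced by $w\Xi/N$.*

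**Proof.** Put $w_0=s$ in the last case and $w_0=w$ otherwise. The pivotal opponent's score changes by $O(w_0)$.

In the first line of (5), change the scores of $p_g,q_g$ while holding their coefficients fixed. By Lemma 1, this contributes an amount in $[0,CNs]$.

Now change the coefficients. By Lemma 2(b), they change by at most $N\min(1,\Xi)$, plus $O(1)$ if the group sizes differ. Their totals remain $m-1$ and $n-1$, and corresponding buyer and seller scores differ by $O(w)$. Hence
$$-C\Gamma\le(\log(L'/L))'\le C(Ns+\Gamma),\qquad \Gamma=w_0+Nw\min(1,\Xi).$$

If all cutoffs are at most $c_0$, or all are at least $1-c_0$, apply Lemma 6 with $\nu=C/N^2$ from Step 1.

Otherwise all cutoffs lie in $[c_0/2,1-c_0/2]$, so $\Xi\le Cs$. Since $\mu_{t'}-\mu_t=O(\sqrt N)$, every interpolated posterior satisfies (4) at $t$. Apply Lemma 6 with $\nu=C/N$, and use $w=O(N^{-1/2})$. Both cases give the stated bounds. ∎

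#### Step 4: Atoms Do Not Trade

Let $b$ be an atom, with limiting cutoffs $\varphi^\pm,\psi^\pm$. Put
$$z^-=\min(\varphi^-,\psi^-),\qquad z^+=\max(\varphi^+,\psi^+),\qquad w=z^+-z^-,\qquad s=\max_g(x_g^+-x_g^-)>0.$$
By (20), $w=O(N^{-1/2})$. By (22) and its reflection,
$$b-v_-\ge cz^+,\qquad \varphi^-\ge cz^+,\qquad 1-\psi^+\ge c(1-z^-).\tag{23}$$
We claim that $\psi^+=0$ or $\varphi^-=1$. Suppose otherwise, so that $\varphi^-,\psi^+\in(0,1)$.

If sellers pool, the event for (17) is possible: place $n-1$ buyers below $\varphi^-$. When $z^+<c_0$, letting $y\downarrow\psi^-$ in (17) and (19) gives
$$b\le v_-+C\psi^-+Cz^+/N.$$
Thus $\psi^-\ge cz^+$ by (23). When $z^+\ge c_0$, the same conclusion follows from $w=O(N^{-1/2})$. By reflection, if buyers pool then $1-\varphi^+\ge c(1-z^-)$.

All four cutoffs therefore lie in $(0,1)$, so (17) and (18) hold for every pooling group. Since $w\le\min(z^+,1-z^-)$, each such group also satisfies
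$$\min(x_g^-,1-x_g^+)\ge cw.\tag{24}$$

We next show that the pivotal likelihoods at $i<t\le t'<l+1$ satisfy
$$V_{L'}(x)\ge V_L(x)-Cs/\sqrt N-o(1),\tag{25}$$
after discarding terms of total probability $o(1)$.

*Only one group pools.* Discard the terms in which the other group is pivotal. Their total probability is $o(1)$, so this changes each $V_{H_y^\pm}$ by $o(1)$. For a pooling trader, the remaining terms have the same pivotal group and the same group sizes. By (24), $\Xi\le Cs/w+o(1)$. Lemma 7 gives (25).

*Both groups pool.* If $w>2s$, choose pooling signals $y\ge z^+-s$ and $y'\le z^-+s$. Apply (18) to $y$ and (17) to $y'$. Lemmas 1(c) and 7 give
$$c(w-2s)\le C(s+w/N).$$
Thus $w\le Cs$ in either case, and Lemma 7 again gives (25).

Choose signals $y<y'$ in a pooling interval of length $s$, with $y'-y=s/2$. Every index in $H_y^-$ lies below every index in $H_{y'}^+$. By (17), (18), Lemma 1(c), (25) and (O),
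$$
\begin{aligned}
b+o(1)&\ge V_{H_{y'}^+}(y')\ge V_{H_{y'}^+}(y)+cs/2\\
&\ge V_{H_y^-}(y)+cs/2-Cs/\sqrt N-o(1)\\
&\ge b+cs/2-Cs/\sqrt N-o(1).
\end{aligned}
$$
This is impossible for large $N$, which proves the claim.

#### Step 5: Verification of (T1) and (T2)

At every atom $b$, either all $m$ sellers bid above $b$ almost surely, or all $n$ buyers bid below $b$ almost surely. This proves (T1).

For (T2), reflection lets us assume $\psi^+=0$. A buyer then has $Y_m>b$ almost surely, so consider a seller who bids $b$. The other $m-1$ sellers bid above $b$. The seller therefore wins exactly when it ranks above all $n$ buyers.

At tie-breaking level $\theta\in(0,1)$, the pivotal density is
$$L_\theta=n\big(F(\varphi^+|\omega)-F(\varphi^-|\omega)\big)\big((1-\theta)F(\varphi^-|\omega)+\theta F(\varphi^+|\omega)\big)^{n-1}.$$
Its score is nondecreasing in $\theta$ by the argument of Lemma 1(b). Hence $V_{L_\theta}(x)$ is nondecreasing in $\theta$.

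As a function of the seller's draw $\theta$, the payoff has a derivative with the sign of $V_{L_\theta}(x)-b$. Its maximum is therefore attained at $\theta=0$ or $\theta=1$. These two payoffs are the one-sided limits at $b$, and both are feasible because $b>v_-\ge0$. Averaging over $\theta$ proves (T2) and completes the proof of Theorem 2. ∎
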